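\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\qquad$\Box$}
\newenvironment{proof}{\par\medskip\noindent\textbf{Proof}\ \ }{\par\medskip}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Transitive groups, regular sections and generalised wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a transitive permutation group on a finite set $\Omega$. If the
invariant partitions of $G$ commute and form a distributive lattice, then a
theorem of Anagnostopoulou-Merkouri, Bailey and Cameron places $G$ inside a
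generalised wreath product of primitive groups, acting on $\Omega$ with the same
invariant partitions. We find the exact range of this conclusion. It holds if
and only if the invariant partitions commute, their radicals and socles
generate a distributive lattice, and $G$ induces a regular group on every
diamond of the lattice. There is then a smallest such product. If $\Omega$ may
be enlarged, an embedding exists for every lattice of invariant partitions, and
we determine the best possible factors and degree.

We also decide when a generalised wreath product of arbitrary transitive groups
has the OB property, has the PB property, or is pre-primitive. This extends the
known result for primitive factors and solves a problem of the same authors.
Finally, we prove their conjecture on groups of degree $pq$.
\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on a finite set $\Omega$, and let
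$\Lambda(G)$ be its lattice of invariant partitions. Following
Anagnostopoulou-Merkouri, Bailey and Cameron~\cite{abc}, we say that $G$ has the
\emph{OB property} if these partitions commute as equivalence relations, so that
they form an \emph{orthogonal block structure}. It has the \emph{PB property} if
the lattice is also distributive, and so is a \emph{poset block structure}. The
group is \emph{pre-primitive}~\cite{acs} if each invariant partition is the
orbit partition of a subgroup.

The \emph{generalised wreath product} combines a family of permutation groups
indexed by a poset; antichains give direct products and chains give iterated
wreath products. The main result of~\cite{abc} extends the Krasner--Kaloujnine
theorem to this setting: a transitive group preserving a poset block structure
lies in the generalised wreath product of certain groups $G^*(m)$ which it
induces. For a group with the PB property, the outcome is a product of
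primitive groups which acts on $\Omega$, contains $G$, and has exactly the same
invariant partitions as $G$.

One would like the same conclusion for every group with the OB property. We
shall see that it holds for many groups whose lattices are not distributive,
such as the regular groups $Q_8$ and $C_{p^k}\times C_p^{\,r}$, but fails for
$C_4\times C_4$; and we locate the dividing line. For this we need all the
invariant partitions of a generalised wreath product. They are governed by the
\emph{regular sections} of the factors: the groups $H/K$, where $K$ contains a
point stabiliser and is normal in $H$.

Section~\ref{s:lat} contains the definitions, and Section~\ref{s:hist}
describes earlier work. The main results are in Section~\ref{s:pg}. Informally,
they are as follows.
\begin{enumerate}
\item For arbitrary transitive factors, we give necessary and sufficient
conditions for a generalised wreath product to be OB, PB or pre-primitive
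(Theorem~\ref{t:gwp}). For example, a product of OB groups fails to be OB
precisely when there are two incomparable factors and an integer $n$ such that
one factor has a non-abelian regular section of exponent dividing $n$ and the
other has a cyclic regular section of order $n$. This solves Problem~1
of~\cite{abc}.
\item Every lattice of $G$-invariant partitions gives an embedding of $G$ in a
generalised wreath product, on a set which may be larger than $\Omega$. We show
that the factors and the degree are best possible (Theorem~\ref{t:embed}).
\item We characterise the transitive groups which lie in a generalised wreath
product of primitive groups on the same set and with the same invariant
partitions, and show that there is a smallest such product
(Theorem~\ref{t:exact}).
\end{enumerate}
In Section~\ref{s:misc} we prove the conjecture of~\cite{abc} on groups of
degree $pq$, and list some problems.

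\section{Lattices of Partitions}
\label{s:lat}

\subsection{Partitions and sections}

All sets and groups are finite. Partitions of $\Omega$ are identified with
equivalence relations and ordered by refinement, written $\preccurlyeq$; the
least and greatest are $E$ and $U$. Two partitions \emph{commute} if
$\Phi\circ\Psi=\Psi\circ\Phi$, and this composite is then their join. A
\emph{lattice of partitions} contains $E$ and $U$ and is closed under meet and
join. If its members commute, it is modular \cite[Proposition 2.2]{abc}. A
\emph{poset block structure} is a distributive lattice of commuting partitions,
each having parts of constant size.

Let $G$ be transitive and fix $\alpha\in\Omega$. By an \emph{overgroup} we mean
a subgroup of $G$ containing $G_\alpha$. Taking the stabiliser of the part
containing $\alpha$ identifies $\Lambda(G)$ with the lattice of overgroups. Two
invariant partitions commute if and only if the corresponding overgroups
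commute, that is, $HK=KH$ \cite[Theorem 4.1]{abc}. In particular, the orbit
partition of a normal subgroup commutes with every invariant partition. The
group $G$ is pre-primitive if and only if $H=\core_G(H)G_\alpha$ for every
overgroup $H$ \cite[Theorem 1.4]{acs}.

For $\Phi\preccurlyeq\Psi$ in $\Lambda(G)$, the \emph{section} $G[\Phi,\Psi]$ is
the group which the stabiliser of a part of $\Psi$ induces on the parts of
$\Phi$ inside it. Its lattice of invariant partitions is the interval
$[\Phi,\Psi]$. The OB and PB properties clearly pass to sections. So does
pre-primitivity, since a subgroup whose orbit partition lies in the interval
fixes every part of $\Psi$.

If $\Phi$ and $\Psi$ correspond to overgroups $K\le H$, then the section is
regular if and only if $K\trianglelefteq H$; we then call $H/K$ a
\emph{regular section}. A subquotient of a regular section is a regular section.
We call $H/K$ \emph{central} if each coset of $K$ in $H$ contains an element $z$
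such that $[z,g]\in K$ for all $g\in G$.

\subsection{Lattices}

Let $L$ be a finite lattice. An element is \emph{join-irreducible} if it covers
exactly one element. An element $x$ is \emph{meet-irreducible} if it is covered
by exactly one element, which we denote by $x^+$. Every element is the meet of
the meet-irreducibles above it, and dually. A \emph{diamond} is an interval of
length~$2$ with at least three elements strictly between its ends.

The \emph{radical} $\rad x$ is the meet of the elements covered by $x$, and the
\emph{socle} $\soc x$ is the join of the elements covering $x$, with $\rad0=0$
and $\soc1=1$. We call the sublattice generated by all radicals and socles the
\emph{Loewy sublattice} of $L$.

Now suppose that $L$ is modular. We use the following standard facts
\cite{birkhoff}. The intervals $[a\wedge b,a]$ and $[b,a\vee b]$ are isomorphic,
and the height function satisfies
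$\hgt(a)+\hgt(b)=\hgt(a\wedge b)+\hgt(a\vee b)$. An interval is complemented if
and only if its top is the join of its atoms, and if and only if its bottom is
the meet of its coatoms; its subintervals are then complemented too. Hence, for
$a\le b$,
\begin{equation}\label{e:comp}
[a,b]\hbox{ is complemented}\iff b\le\soc a\iff\rad b\le a.
\end{equation}

\subsection{Generalised wreath products}

Let $(M,\sqsubseteq)$ be a poset. Put $A(m)=\{n:m\sqsubset n\}$ and
$A[m]=A(m)\cup\{m\}$. For each $m\in M$, let $G_m$ be a transitive group on a
set $\Omega_m$ of size greater than~$1$. The \emph{generalised wreath product}
$W$ of the \emph{factors} $G_m$ consists of the permutations $f$ of
$\prod_m\Omega_m$ of the form
\[(\omega f)_m=\omega_m\,f_m(\omega|_{A(m)}),\]
where each $f_m$ is an arbitrary function from $\prod_{n\in A(m)}\Omega_n$ to
$G_m$; see~\cite{bprs}. Since $A(m)$ is an up-set, $W$ permutes the tuples
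$y\in\prod_{n\in A(m)}\Omega_n$, and multiplication is given by
\begin{equation}\label{e:mult}
(ff')_m(y)=f_m(y)\,f'_m(yf).
\end{equation}
A generalised wreath product \emph{on $\Omega$} is a subgroup of $\Sym(\Omega)$
which takes this form after $\Omega$ is identified with a Cartesian product.

For a down-set $D$ of $M$, the \emph{down-set partition} $\Pi_D$ relates two
points if they agree outside $D$. These partitions are $W$-invariant, and form a
poset block structure isomorphic to the lattice of down-sets. The
meet-irreducible down-sets are the sets $M\setminus A[m]$, with covers
$M\setminus A(m)$.

The constant functions $f_m$ give the direct product $W_0=\prod_mG_m$, a
transitive subgroup of $W$. As $\Pi_D$ is the orbit partition of the normal
subgroup $\prod_{m\in D}G_m$ of $W_0$, it commutes with every member of
$\Lambda(W)$.

Suppose that $I\subseteq J$ are down-sets and $S=J\setminus I$ is an antichain.
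For $m\in S$, the set $A(m)$ is disjoint from $J$, so $\omega|_{A(m)}$ is
constant on each part of $\Pi_J$. Therefore
\begin{equation}\label{e:anti}
W[\Pi_I,\Pi_J]=\prod_{m\in S}G_m,\quad\hbox{in its product action.}
\end{equation}
Every antichain $S$ occurs here: take $J$ to be the down-set it generates.

\section{History}
\label{s:hist}

The embedding of an imprimitive group in a wreath product is due to Krasner and
Kaloujnine~\cite{kk}. Holland~\cite{holland} studied wreath products over
posets, and embedded transitive groups in products of primitive groups attached
to covering pairs of invariant partitions, allowing the underlying set to grow.
The construction in Theorem~\ref{t:embed}(a) is a finite variant of that idea,
and we claim no novelty for the method; the point of the theorem is its
sharpness. Bailey, Praeger, Rowley and Speed~\cite{bprs} related these products
to the block structures of experimental design.

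The closest earlier work is~\cite{abc}. Its Theorem~4.21 is the embedding
theorem for poset block structures. Its Theorem~4.19 says that a generalised
wreath product of primitive groups is pre-primitive, and is PB unless two
incomparable factors are cyclic of the same prime order. We do not use either
result. For two factors, the ordinary wreath product was settled in~\cite{acs}
for pre-primitivity and in~\cite{abc} for the OB property. For the direct
product, \cite{acs} settles pre-primitivity when both factors are regular, and
gives several sufficient conditions in general. Our treatment of direct products
is a subgroup version of the fibre and projection partitions of~\cite{acs}, in
the spirit of Goursat's lemma.

Groups in which all subgroups commute are called \emph{quasi-hamiltonian}. They
were classified by Iwasawa (see \cite[Chapter 2]{schmidt}), but we shall not
need the classification. The radicals in a finite modular lattice form its
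\emph{skeleton} in the sense of Herrmann~\cite{herrmann}, who showed that the
lattice is glued together from its maximal complemented intervals. That picture
lies behind Theorem~\ref{t:exact}.

\section{Permutation Groups}
\label{s:pg}

We begin with two lemmas on OB groups, and apply them to direct products and
then to generalised wreath products. The embedding theorems come last.

\subsection{Regular sections of OB groups}

We say that an overgroup $X$ \emph{covers} an overgroup $H$ if $H$ is a maximal
subgroup of $X$. The first lemma is a familiar local-to-global argument.

\begin{lemma}\label{l:local}
If any two overgroups which cover a common overgroup commute, then $G$ has the
OB property.
\end{lemma}

\begin{proof}
We show that $XY$ is a subgroup for all overgroups $X$ and $Y$, by induction on
the index of $H=X\cap Y$. We may assume that $X,Y\ne H$. Choose $X_1\le X$ and
$Y_1\le Y$ covering $H$. Then $X_1Y_1$ is a subgroup. It meets $X$ in a subgroup
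larger than $H$, so $X(X_1Y_1)=XY_1$ is a subgroup. This in turn meets $Y$ in a
subgroup larger than $H$, so $(XY_1)Y=XY$ is a subgroup.\qed
\end{proof}

\begin{lemma}\label{l:persist}
Let $G$ have the OB property, and let $K$ be an overgroup.
\begin{enumerate}
\item If $K$ is normal of prime index in $H$, and $X$ is an overgroup with
$X\cap H=K$, then $X$ is normal of the same index in $XH$.
\item If $X$ covers $K$, then either $X\le N_G(K)$ or $N_G(K)$ normalises $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The index $|XH:X|=|H:K|$ is prime. For $h\in H$, the conjugate $X^h$
contains $K$, so it is an overgroup. Hence $XX^h$ is a subgroup, equal to $X$ or
to $XH$. In the second case $h=xh^{-1}yh$ for some $x,y\in X$, so $h=yx\in X$
and $XX^h=X$, a contradiction. Thus $X^h=X$.

(b) Put $N=N_G(K)$. Suppose that $X\not\le N$, so that $X\cap N=K$, and that
$X^a\ne X$ for some $a\in N$. Then $X^a$ also covers $K$, and $Z=XX^a$ is a
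subgroup of the group $XN$. So $Z=XH$, where $H=Z\cap N$. By modularity the
intervals $[K,X^a]$, $[X,Z]$ and $[K,H]$ are isomorphic. Thus $K$ is both maximal
and normal in $H$, and has prime index. By (a), $X\trianglelefteq Z$, whence
$K=X\cap X^a\trianglelefteq X^a$. This gives $X^a\le N$, and so $X\le N$, a
contradiction.\qed
\end{proof}

\subsection{Direct products}

We first treat regular groups. Subquotients of quasi-hamiltonian groups are
quasi-hamiltonian, and a group is quasi-hamiltonian if and only if it is a direct
product of quasi-hamiltonian groups of coprime prime power orders
\cite[Theorem 4.14]{abc}.

\begin{lemma}\label{l:qh}
Let $R_1,\ldots,R_k$ be quasi-hamiltonian. Their direct product is
quasi-hamiltonian if and only if there do not exist $i\ne j$ and $n$ such that
$R_i$ has a non-abelian subquotient of exponent dividing $n$ and $R_j$ has an
element of order $n$.
\end{lemma}

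\begin{proof}
Suppose that $R\times\langle c\rangle$ is quasi-hamiltonian, where $c$ has order
$n$ and $R$ is non-abelian of exponent dividing $n$. For $x,y\in R$, the subgroup
$\langle xc\rangle\langle y\rangle$ meets $R$ in $\langle y\rangle$, so $x$
normalises $\langle y\rangle$. Thus all subgroups of $R$ are normal, and by
Dedekind's theorem $R$ contains $Q_8=\langle u,v\rangle$. So $4\mid n$. But if
$d\in\langle c\rangle$ has order $4$, then $\langle ud\rangle\langle vd\rangle$
meets $Q_8$ in $\{1,uv^{-1}\}$, which is not a subgroup. This contradiction
proves necessity.

For sufficiency, we may assume that all the $R_i$ are $p$-groups and that $R_1$
is non-abelian. The condition forces each other $R_j$ to have smaller exponent
than $R_1$. By symmetry, none of them is non-abelian. So
$B=R_2\times\cdots\times R_k$ is abelian, of exponent $n=p^e$ say, and every
subquotient of $R_1$ of exponent dividing $n$ is abelian.

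Take $x,y\in R_1$, and put $K=\langle x\rangle\langle y\rangle$. The Frattini
subgroup of $K$ is $\langle x^p\rangle\langle y^p\rangle$. This is clear if $K$
is cyclic; otherwise the Frattini subgroup has index $p^2$ and contains
$\langle x^p\rangle\langle y^p\rangle$, whose index is at most $p^2$. Iterating,
we see that $K_e=\langle x^n\rangle\langle y^n\rangle$ is normal in $K$ and that
$K/K_e$ has exponent dividing $n$. So $K/K_e$ is abelian and
$x^{-1}yxy^{-1}\in K_e$. Hence $yx=x^ay^b$ with $a\equiv b\equiv1\pmod n$, and
\[(yt)(xs)=(xs)^a(yt)^b\quad\hbox{for all }s,t\in B.\]
It follows that $YX\subseteq XY$ for all subgroups $X,Y$ of $R_1\times B$.\qed
\end{proof}

\paragraph{Definition} Two transitive groups have
\begin{itemize}
\item an \emph{obstruction to the OB property} if, for some $n$, one has a
non-abelian regular section of exponent dividing $n$ and the other has a cyclic
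regular section of order $n$;
\item an \emph{obstruction to the PB property} if they have regular sections of
the same prime order;
\item an \emph{obstruction to pre-primitivity} if they have cyclic regular
sections of the same order, at least one of which is not central.
\end{itemize}

Let $G=G_1\times\cdots\times G_k$ be a product of transitive groups in its
product action. For an overgroup $H$ in $G$, put
\[H_i=H\cap G_i,\quad N_i=N_{G_i}(H_i),\quad H^\circ=\prod_iH_i,\quad
N=\prod_iN_i.\]
Each $H_i$ is an overgroup in $G_i$ and is normal in $H$. So
$H^\circ\le H\le N$, and $N/H^\circ$ is the direct product of the regular
sections $N_i/H_i$.

\begin{lemma}\label{l:twice}
Suppose that $x=(x_1,\ldots,x_k)\in H$ has $p$-power order modulo $H^\circ$, and
let $n_i$ be the order of $x_iH_i$. If $n_i>1$, then $n_i$ divides $n_j$ for some
$j\ne i$.
\end{lemma}

\begin{proof}
Otherwise the $j$th component of $x^{n_i/p}$ lies in $H_j$ for all $j\ne i$. Its
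$i$th component then lies in $H\cap G_i=H_i$, contrary to the definition of
$n_i$.\qed
\end{proof}

\begin{prop}\label{p:direct}
Let $\mathcal P$ be the OB property, the PB property, or pre-primitivity. Then
$G_1\times\cdots\times G_k$ has $\mathcal P$ if and only if every $G_i$ has
$\mathcal P$ and no two factors have an obstruction to $\mathcal P$. If it has
the PB property, each of its invariant partitions is a product of invariant
partitions of the factors.
\end{prop}

\begin{proof}
Each $G_i$ and each $G_i\times G_j$ is a section of $G$. So for necessity we need
only show that an obstruction between $G_1$ and $G_2$ prevents $G_1\times G_2$
from having $\mathcal P$. Note that a product of regular sections of the factors
is a regular section of the product.

\medskip

\emph{The OB property.} Regular sections of an OB group are quasi-hamiltonian, so
necessity follows from Lemma~\ref{l:qh}. For sufficiency, let $H$ be an
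overgroup. By the same lemma, $N/H^\circ$ is quasi-hamiltonian. We claim that an
overgroup $X$ covering $H$ satisfies one of the following:
\begin{itemize}
\item[(i)] $X\le N$;
\item[(ii)] $X=HK$, where $K$ is an overgroup in some $G_i$ and is normalised by
$N$.
\end{itemize}
If $X\cap G_i=H_i$ for all $i$, then $X$ normalises each $H_i$ and (i) holds.
Otherwise, for some $i$, we can choose $K\le X\cap G_i$ covering $H_i$, and then
$X=\langle H,K\rangle$. By Lemma~\ref{l:persist}(b), either $K\le N_i$, giving
(i), or $N_i$ normalises $K$, giving (ii).

Now let $X$ and $Y$ cover $H$. If both satisfy (i), they commute because
$N/H^\circ$ is quasi-hamiltonian. If $X=HK$ satisfies (ii) and $Y\le N$, then
$XY=KY=YK=YX$. If $X=HK$ and $Y=HK'$ both satisfy (ii), then $KK'=K'K$, since
$K$ and $K'$ lie in different factors or in the same OB factor. Hence
$XY=HKK'=YX$. Now apply Lemma~\ref{l:local}.

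\medskip

\emph{The PB property.} An obstruction gives a regular section $C_p\times C_p$,
whose lattice is not distributive. If there is none, Lemma~\ref{l:twice} shows
that $H/H^\circ$ has no element of prime order. So $H=H^\circ$ for every
overgroup $H$, and $\Lambda(G)=\prod_i\Lambda(G_i)$. This proves sufficiency and
the last assertion.

\medskip

\emph{Pre-primitivity.} Suppose that $G=G_1\times G_2$ is pre-primitive, and that
$\varphi\colon X_1/K_1\to X_2/K_2$ is an isomorphism between regular sections of
the factors. Consider the overgroup
\[H=\{(x,y)\in X_1\times X_2:(xK_1)\varphi=yK_2\}.\]
Since $H=\core_G(H)G_\alpha$, each coset of $K_1$ in $X_1$ contains the first
component of some $(z,z')\in\core_G(H)$. For $g\in G_1$ we have $(z^g,z')\in H$,
so $[z,g]\in H\cap G_1=K_1$. Thus $X_1/K_1$ is central, and similarly so is
$X_2/K_2$.

For sufficiency, let $H$ be an overgroup, and let $x\in H$ have prime power order
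modulo $H^\circ$. By Lemma~\ref{l:twice} and the absence of obstructions, each
section $\langle x_i\rangle H_i/H_i$ is central. So we can choose
$z\in xH^\circ$ with $[z,g]\in H^\circ$ for all $g\in G$, and then
$z\in\core_G(H)$. Such elements $x$ generate $H$, so $H=\core_G(H)H^\circ$. As
the factors are pre-primitive, $H^\circ\le\core_G(H)G_\alpha$. Hence
$H=\core_G(H)G_\alpha$.\qed
\end{proof}

\subsection{Generalised wreath products}

Let $W$ be the generalised wreath product of transitive groups $G_m$ over $M$.
The \emph{support} of $\Phi\in\Lambda(W)$ is the smallest down-set $J$ with
$\Phi\preccurlyeq\Pi_J$. The next result, together with~\eqref{e:anti}, describes
all the invariant partitions of $W$.

\begin{prop}\label{p:blocks}
Let $\Phi\in\Lambda(W)$ have support $J$, let $S$ be the set of maximal elements
of $J$, and put $I=J\setminus S$. Then
$\Pi_I\preccurlyeq\Phi\preccurlyeq\Pi_J$. Consequently, $\Phi$ is the product of
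the universal partition on the coordinates in $I$, a partition $\bar\Phi$
invariant under $\prod_{m\in S}G_m$ on the coordinates in $S$, and equality on
the other coordinates.
\end{prop}

\begin{proof}
Take $m\in I$, and $s\in S$ with $m\sqsubset s$. Since
$\Phi\not\preccurlyeq\Pi_{J\setminus\{s\}}$, some part of $\Phi$ contains points
$\beta,\gamma$ with $\beta_s\ne\gamma_s$. For $g\in G_m$, define $f\in W$ by
setting $f_m(\beta|_{A(m)})=g$ and making all other values of all the functions
trivial. Then $f$ fixes $\gamma$, and changes only the $m$th coordinate of
$\beta$, which becomes $\beta_mg$. So every point differing from $\beta$ only in
coordinate $m$ lies in the same part as $\beta$. Applying the transitive group
$W_0$, we see that this holds for every point in place of $\beta$. Since $m\in I$
was arbitrary, $\Pi_I\preccurlyeq\Phi$.

The last assertion holds within one part of $\Pi_J$ by~\eqref{e:anti}, and the
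subgroup $\prod_{m\notin J}G_m$ of $W_0$ carries it to the other parts.\qed
\end{proof}

\begin{theorem}\label{t:gwp}
Let $\mathcal P$ be the OB property, the PB property, or pre-primitivity. A
generalised wreath product $W$ of transitive groups $G_m$ has $\mathcal P$ if and
only if
\begin{enumerate}
\item every factor $G_m$ has $\mathcal P$; and
\item there are no incomparable $m,m'\in M$ such that $G_m$ and $G_{m'}$ have an
obstruction to $\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:direct}, the conditions say that the direct product over
every antichain has $\mathcal P$. These direct products are sections of $W$, so
the conditions are necessary. Assume that they hold.

For the OB property, take $\Phi_1,\Phi_2\in\Lambda(W)$, with associated down-sets
$I_i\subseteq J_i$ as in Proposition~\ref{p:blocks}. Put $J=J_1\cup J_2$ and
$I=I_1\cup I_2$. Then $I$ is the set of non-maximal elements of $J$, so
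$J\setminus I$ is an antichain. Down-set partitions commute with all members of
$\Lambda(W)$, and $\Pi_{I_i}\preccurlyeq\Phi_i$. Hence
\[\Phi_1\circ\Phi_2=\Phi_1\circ\Pi_I\circ\Phi_2
=(\Phi_1\vee\Pi_I)\circ(\Phi_2\vee\Pi_I),\]
and likewise with the subscripts exchanged. The two partitions on the right lie
in $[\Pi_I,\Pi_J]$, so they commute by~\eqref{e:anti}. Therefore $\Phi_1$ and
$\Phi_2$ commute.

For the PB property, Propositions~\ref{p:direct} and~\ref{p:blocks} show that
every member of $\Lambda(W)$ is a product of invariant partitions of the factors.
So $\Lambda(W)$ is a sublattice of $\prod_m\Lambda(G_m)$, which is a poset block
structure.

For pre-primitivity, use the notation of Proposition~\ref{p:blocks}. If
$\bar\Phi$ is the orbit partition of $K\le\prod_{m\in S}G_m$, then $\Phi$ is the
orbit partition of the subgroup $\prod_{m\in I}G_m\times K$ of $W_0$.\qed
\end{proof}

A primitive group has no non-trivial regular section unless it is cyclic of prime
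order, and in that case the section is central. So we recover the criteria of
\cite[Theorem 4.19]{abc}. More generally, if OB groups have only abelian regular
sections, then all their generalised wreath products are OB.

\paragraph{Example} Let $p$ be odd, and let $R$ be the non-abelian group of order
$p^3$ and exponent $p^2$, acting regularly; it is quasi-hamiltonian. A
generalised wreath product whose factors are copies of $R$, $C_p$ and $C_{p^2}$
is OB if and only if every factor incomparable with a copy of $R$ is $C_p$.

\medskip

We shall need more detail when the factors are primitive.

\begin{lemma}\label{l:prim}
Let $W$ be a generalised wreath product of primitive groups, and let
$\Phi\in\Lambda(W)$.
\begin{enumerate}
\item $\rad\Phi=\Pi_I$, where $I$ is the set of non-maximal elements of the
support of $\Phi$.
\item $\soc\Phi=\Pi_{D'}$, where $D$ is the largest down-set with
$\Pi_D\preccurlyeq\Phi$, and $D'$ is the union of $D$ with the set of minimal
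elements of $M\setminus D$.
\item The section of $W$ on any diamond of $\Lambda(W)$ is regular.
\item If $\Phi$ is meet-irreducible in $\Lambda(W)$, then either $\Phi$ is a
down-set partition or $W[\Phi,\Phi^+]$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{t:gwp}, $\Lambda(W)$ is modular. Consider first a direct product
of primitive groups, in the notation preceding Lemma~\ref{l:twice}. If $G_i$ is
not regular, then $N_i=H_i$. So each overgroup is the product of an overgroup in
each non-regular factor and a subgroup of $R$, the product of the regular
factors. The group $R$ is abelian of squarefree exponent. Thus the lattice is a
product of two-element chains and the subgroup lattice of $R$, and is
complemented. By~\eqref{e:anti}, this describes $[\Pi_I,\Pi_J]$ whenever
$J\setminus I$ is an antichain.

(a) Let $J$ be the support of $\Phi$. The interval $[\Pi_I,\Phi]$ is
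complemented, so $\rad\Phi\preccurlyeq\Pi_I$. Suppose that $\Phi$ covers some
$\Phi'$ which is not above $\Pi_I$. Then $\Phi=\Phi'\vee\Pi_I$, so the support of
$\Phi'$ contains $J\setminus I$, and hence equals $J$. Now
Proposition~\ref{p:blocks} gives $\Pi_I\preccurlyeq\Phi'$, a contradiction.

(b) By (a), a partition $\Phi'\in\Lambda(W)$ satisfies
$\rad\Phi'\preccurlyeq\Phi$ if and only if all non-maximal elements of its
support lie in $D$, that is, if and only if $\Phi'\preccurlyeq\Pi_{D'}$. In
particular $\Phi\preccurlyeq\Pi_{D'}$, and the claim follows
from~\eqref{e:comp}.

(c) A diamond with bottom $\Phi$ lies in $[\Pi_D,\Pi_{D'}]$, and $D'\setminus D$
is an antichain. A diamond is not a direct product of two non-trivial lattices.
So the overgroups at its ends differ only in their components in $R$, and the
lower is normal in the upper.

(d) Here $\Phi^+=\Pi_{D'}$, so $\Phi$ is a coatom of $[\Pi_D,\Pi_{D'}]$. Either
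it differs from the top in one non-regular factor, and is a down-set partition,
or it differs in $R$, and the section is regular.\qed
\end{proof}

\subsection{The embedding theorem}

Let $G$ be transitive on $\Omega$, and let $\Lambda$ be any lattice of
$G$-invariant partitions. A \emph{$\Lambda$-embedding} of $G$ in a generalised
wreath product $W'$ on a set $\Omega'$ consists of an injection
$\iota\colon\Omega\to\Omega'$ and a homomorphism $\theta\colon G\to W'$ such
that
\begin{itemize}
\item $(\omega g)\iota=(\omega\iota)(g\theta)$ for all $\omega\in\Omega$ and
$g\in G$ (so $\theta$ is injective);
\item the pull-backs under $\iota$ of the down-set partitions are exactly the
members of $\Lambda$.
\end{itemize}

Let $\Psi_m$, for $m\in M$, be the meet-irreducible elements of $\Lambda$, and
order $M$ by refinement. Let $P_m$ be the part of $\Psi_m^+$ containing $\alpha$,
let $\Omega_m$ be the set of parts of $\Psi_m$ in $P_m$, and put
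$G^*(m)=G[\Psi_m,\Psi_m^+]$, acting on $\Omega_m$. For a poset block structure,
these are the groups so denoted in~\cite{abc}. Indeed, if $\Pi$ is
join-irreducible and covers $\Pi^-$, then the largest $\Psi$ with
$\Psi\wedge\Pi=\Pi^-$ is meet-irreducible, and $\Psi^+=\Psi\vee\Pi$.

Say that a permutation $h$ of $\Omega$ is \emph{locally in $G$ at $\Psi_m$} if,
for each part $P$ of $\Psi_m^+$, there is some $g\in G$ with $Qh=Qg$ for all
parts $Q$ of $\Psi_m$ in $P$. The following is immediate from the definition of a
generalised wreath product.
\begin{quote}
$(*)$\quad A generalised wreath product $W'$ contains every permutation which is
locally in $W'$ at each meet-irreducible element of its lattice of down-set
partitions.
\end{quote}

\begin{theorem}\label{t:embed}
Let $W$ be the generalised wreath product of the groups $G^*(m)$ over $M$.
\begin{enumerate}
\item There is a $\Lambda$-embedding $(\iota,\theta)$ of $G$ in $W$.
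\item Suppose that $G$ has a $\Lambda$-embedding in a generalised wreath product
of groups $H_n$ over a poset $M'$. Then there is an injection
$\nu\colon M\to M'$ such that each $G^*(m)$ is permutation isomorphic to the
group induced by a subgroup of $H_{\nu(m)}$ on one of its orbits. In particular,
the least degree of a $\Lambda$-embedding is $\prod_m|\Omega_m|$.
\item The map $\iota$ is a bijection if and only if $\Lambda$ is a poset block
structure. In that case $W$, regarded as a group on $\Omega$, consists of the
permutations which are locally in $G$ at every $\Psi_m$. It lies in every
generalised wreath product on $\Omega$ which contains $G$ and has $\Lambda$ as
its lattice of down-set partitions.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For each $m$ and each part $P$ of $\Psi_m^+$, choose $t_{m,P}\in G$ mapping
$P$ to $P_m$. If $\omega$ lies in the part $Q$ of $\Psi_m$ and the part $P$ of
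$\Psi_m^+$, put $(\omega\iota)_m=Qt_{m,P}$.

We claim that $\omega\iota$ and $\omega'\iota$ agree on an up-set $V$ of $M$ if
and only if $\omega$ and $\omega'$ are related by $\Psi_m$ for all $m\in V$. The
``if'' part is clear. For the converse, work downwards through $V$, using
\[\Psi_m^+=\bigwedge_{n\in A(m)}\Psi_n.\]
By induction, $\omega$ and $\omega'$ lie in one part $P$ of $\Psi_m^+$, and
equality of the $m$th coordinates then puts them in one part of $\Psi_m$.

Thus $\Pi_D$ pulls back to $\bigwedge_{m\notin D}\Psi_m$. These meets are exactly
the members of $\Lambda$, and the case $D=\emptyset$ shows that $\iota$ is
injective. Also, the tuples $y=(\omega\iota)|_{A(m)}$, which we call
\emph{attained}, correspond bijectively to the parts $P$ of $\Psi_m^+$.

For $g\in G$, define $g\theta\in W$ as follows. If $y$ is attained and
corresponds to $P$, let $(g\theta)_m(y)$ be the element of $G^*(m)$ induced by
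$t_{m,P}^{-1}\,g\,t_{m,Pg}$. Otherwise let it be the identity. Then
$(\omega\iota)(g\theta)=(\omega g)\iota$. Hence $g\theta$ maps the tuple for $P$
to the tuple for $Pg$, and so also preserves the set of tuples which are not
attained. Applying~\eqref{e:mult} to the two kinds of tuple, we obtain
$(g\theta)(g'\theta)=(gg')\theta$.

\medskip

(b) For $n\in M'$, let $\Phi_n\in\Lambda$ relate two points when their images
agree on $A[n]$. Every member of $\Lambda$ is a meet of partitions $\Phi_n$. So
$\Psi_m$, being meet-irreducible, is equal to one of them. Let $n=\nu(m)$ be
maximal subject to $\Phi_n=\Psi_m$. Clearly $\nu$ is injective.

The meet of the $\Phi_{n'}$ for $n'\in A(n)$ is above $\Psi_m$. It is not equal
to $\Psi_m$, by the choice of $n$ and meet-irreducibility, so it is above
$\Psi_m^+$. Hence the coordinates in $A(n)$ take a constant value $y$ on $P_m$,
and the $n$th coordinate identifies $\Omega_m$ with a subset of the domain of
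$H_n$. The stabiliser of $P_m$ in $G$ fixes $y$. By~\eqref{e:mult}, evaluating
the $n$th function at $y$ maps this stabiliser homomorphically into $H_n$, and
the image induces $G^*(m)$ on the subset.

\medskip

(c) If $\iota$ is bijective, then $\Lambda$ is the lattice of down-set
partitions, and so is a poset block structure. Conversely, suppose that
$\Lambda$ is a poset block structure. List $M$ as $m_1,\ldots,m_r$, with larger
elements before smaller ones, and put
$\Xi_i=\Psi_{m_1}\wedge\cdots\wedge\Psi_{m_i}$, so that $\Xi_0=U$ and $\Xi_r=E$.
Then $\Xi_{i-1}\preccurlyeq\Psi_{m_i}^+$. In a distributive lattice, a
meet-irreducible which lies above a meet lies above one of its terms; so
$\Xi_{i-1}\not\preccurlyeq\Psi_{m_i}$. Hence
$\Xi_{i-1}\vee\Psi_{m_i}=\Psi_{m_i}^+$. Since these partitions commute, each part
of $\Xi_{i-1}$ contains $|\Omega_{m_i}|$ parts of $\Xi_i$. So
$|\Omega|=\prod_m|\Omega_m|$, and $\iota$ is bijective.

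Let $f\in W$ map a part $P$ of $\Psi_m^+$ to $P'$. On $P$, it acts on the $m$th
coordinate as some $k\in G$ stabilising $P_m$. So it agrees with
$t_{m,P}\,k\,t_{m,P'}^{-1}$ on the parts of $\Psi_m$ in $P$, and is locally in
$G$ at $\Psi_m$. The remaining assertions follow from $(*)$.\qed
\end{proof}

\paragraph{Example} Let $G=\mathrm{GL}(3,2)$ act on the $21$ flags of the Fano
plane. The two non-trivial invariant partitions, ``same point'' and ``same
line'', do not commute. The theorem embeds $G$ in $G\times G$, acting on the $49$
point--line pairs, and shows that no $\Lambda(G)$-embedding has smaller degree.

\subsection{Embeddings on the same set}

We now insist on keeping both the set $\Omega$ and the whole lattice
$\Lambda(G)$, while breaking $G$ into primitive factors.

\begin{theorem}\label{t:exact}
For a transitive group $G$ on $\Omega$, the following are equivalent.
\begin{enumerate}
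\item There is a generalised wreath product $W$ of primitive groups on $\Omega$
such that $G\le W$ and $\Lambda(W)=\Lambda(G)$.
\item $G$ has the OB property, the Loewy sublattice of $\Lambda(G)$ is
distributive, and the section of $G$ on every diamond of $\Lambda(G)$ is regular.
\end{enumerate}
When these hold, one of the groups $W$ in {\rm(a)} is contained in all the
others, and its factors are sections of $G$.
\end{theorem}

A group with the PB property satisfies (b) trivially, since a distributive
lattice has no diamonds. For the proof of the theorem we need to find the poset.
This is a question about modular lattices, and we deal with it first.

\begin{lemma}\label{l:basis}
Let $L$ be a finite modular lattice whose Loewy sublattice $L_0$ is distributive.
Then there is a poset $M$ and a lattice embedding $D\mapsto x_D$ of its down-sets
in $L$ such that
\begin{enumerate}
\item $\hgt(x_D)=|D|$ for all $D$, and $x_M=1$;
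\item every element of $L$ lies in a complemented interval $[x_I,x_J]$, where
$I\subseteq J$ and $J\setminus I$ is an antichain.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0,1\in L_0$. List the join-irreducibles of $L_0$ as $p_1,\ldots,p_s$,
with smaller elements before larger ones. Put $c_0=0$ and
$c_i=p_1\vee\cdots\vee p_i$. By distributivity, $p_i\not\le c_{i-1}$. Refine the
chain $(c_i)$ to a maximal chain $0=z_0<z_1<\cdots<z_r=1$ of $L$.

Suppose that $c_{i-1}\le z_{k-1}<z_k\le c_i$. The modular law gives
$(z_k\wedge p_i)\vee c_{i-1}=z_k$, so $z_k\wedge p_i\not\le z_{k-1}$. Choose
$t_k$ minimal subject to
\[t_k\le z_k\wedge p_i,\qquad t_k\not\le z_{k-1}.\]
Then $z_k=z_{k-1}\vee t_k$. Everything strictly below $t_k$ is below $z_{k-1}$,
so $t_k$ is join-irreducible in $L$, and $\rad t_k=t_k\wedge z_{k-1}$.

Let $t$ be the join of the elements $t_k$ belonging to a given $i$. Then
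$t\le p_i$ and $t\vee c_{i-1}=c_i$, so by modularity
$p_i=(p_i\wedge c_{i-1})\vee t$. Here $p_i\wedge c_{i-1}$ is an element of $L_0$
strictly below $p_i$. By induction, every element of $L_0$ is a join of some of
the $t_k$.

Let $M=\{1,\ldots,r\}$, with $j\sqsubseteq k$ if $t_j\le t_k$. This implies
$j\le k$, so it is a partial order. For a down-set $D$, put
$x_D=\bigvee_{k\in D}t_k$; in particular, $x_M=1$. Let $k$ be the largest integer
in $D$, and put $D'=D\setminus\{k\}$, which is a down-set. Then
$x_{D'}\le z_{k-1}$. On the other hand, $\rad t_k$ lies in $L_0$, so it is a join
of elements $t_j$ with $j\sqsubset k$, and is therefore below $x_{D'}$. Thus
$x_{D'}\wedge t_k=\rad t_k$, and $x_D$ covers $x_{D'}$. By induction, (a) holds.

The map $D\mapsto x_D$ preserves joins. By (a) it is injective, and
\[\hgt(x_{D_1}\wedge x_{D_2})=|D_1|+|D_2|-|D_1\cup D_2|=\hgt(x_{D_1\cap D_2}),\]
so it also preserves meets.

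For (b), take $y\in L$, and put $a=\rad y$ and $b=\soc a$. By~\eqref{e:comp}, the
interval $[a,b]$ is complemented and contains $y$. Since $a,b\in L_0$, we have
$a=x_I$ and $b=x_J$, where $I=\{k:t_k\le a\}$ and $J=\{k:t_k\le b\}$. If
$k\in J$, then $[a\wedge t_k,t_k]\cong[a,a\vee t_k]$ is complemented, so
$\rad t_k\le a$. Hence every $j\sqsubset k$ lies in $I$, and $J\setminus I$ is an
antichain.\qed
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{t:exact}}\ \
Suppose that (a) holds. By Theorem~\ref{t:gwp}, the members of
$\Lambda(G)=\Lambda(W)$ commute. By Lemma~\ref{l:prim}, the Loewy sublattice
consists of down-set partitions, so it is distributive. By the same lemma, the
section of $G$ on a diamond is a transitive subgroup of a regular group, so it is
regular. Thus (b) holds.

\medskip

Now suppose that (b) holds, and apply Lemma~\ref{l:basis} to $\Lambda(G)$. The
partitions $x_D$ form a poset block structure, whose meet-irreducibles
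$x_{M\setminus A[m]}$ are ordered in the same way as $M$. By
Theorem~\ref{t:embed}, $G$ lies in a generalised wreath product $W$ on $\Omega$,
with down-set partitions $\Pi_D=x_D$ and factors
\[G^*(m)=G[\Pi_{M\setminus A[m]},\Pi_{M\setminus A(m)}].\]
These intervals have length $1$ in $\Lambda(G)$, so the factors are primitive.
Clearly $\Lambda(W)\subseteq\Lambda(G)$.

For the reverse inclusion, consider an interval $[\Pi_I,\Pi_J]$ of $\Lambda(G)$
as in Lemma~\ref{l:basis}(b). Each of its members is a join of its atoms, so it
is enough to show that every atom $\Xi$ is $W$-invariant. For
$T\subseteq J\setminus I$, the set $I\cup T$ is a down-set. Choose $T$ minimal
subject to $\Xi\preccurlyeq\Pi_{I\cup T}$. If $|T|=1$, then
$\Xi=\Pi_{I\cup T}$, and we are done. So assume that $|T|\ge2$.

Take $b\in T$, and put
\[\Xi_1=\Pi_{I\cup\{b\}},\quad\Theta=\Xi\vee\Xi_1,\quad
\Pi'=\Pi_{I\cup(T\setminus\{b\})},\quad\Xi_2=\Theta\wedge\Pi'.\]
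The atoms $\Xi$ and $\Xi_1$ are distinct, so $[\Pi_I,\Theta]$ has length $2$.
Since $\Theta\vee\Pi'=\Pi_{I\cup T}$ covers $\Pi'$, the partition $\Theta$ covers
$\Xi_2$. Neither $\Xi$ nor $\Xi_1$ is below $\Pi'$, so $\Xi_2$ is a third atom,
and $[\Pi_I,\Theta]$ is a diamond. Its section is regular by hypothesis. Hence
$G[\Pi_I,\Xi_1]$ is regular and primitive, and so has prime order. Now
\[\Pi_{M\setminus A[b]}\wedge\Xi_1=\Pi_I,\qquad
\Pi_{M\setminus A[b]}\vee\Xi_1=\Pi_{M\setminus A(b)},\]
so Lemma~\ref{l:persist}(a) shows that $G^*(b)$ is regular of prime order.

This holds for every $b\in T$. By~\eqref{e:anti}, the section
$W[\Pi_I,\Pi_{I\cup T}]$ is regular, and therefore equals its transitive subgroup
$G[\Pi_I,\Pi_{I\cup T}]$. So the part of $\Xi$ containing $\alpha$ is a block for
$W$. Its images under $W$ form a $G$-invariant partition sharing a part with
$\Xi$, and this partition must be $\Xi$. Thus (a) holds.

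\medskip

Finally, let $W'$ be any group as in (a); we show that the group $W$ just
constructed lies in $W'$. Let $\Psi$ be meet-irreducible in the lattice of
down-set partitions of $W'$, with cover $\Psi^+$ there. Since the factors of $W'$
are primitive, $\Psi^+$ covers $\Psi$ in $\Lambda(G)$; and by
Lemma~\ref{l:prim}(b) for $W'$, it is $\soc\Psi$. So $\Psi$ is meet-irreducible
in $\Lambda(G)=\Lambda(W)$, with the same cover.

Now apply Lemma~\ref{l:prim}(d) to $W$. Either $\Psi=\Pi_{M\setminus A[m]}$ for
some $m$, or $W[\Psi,\Psi^+]$ is regular. In both cases
$W[\Psi,\Psi^+]=G[\Psi,\Psi^+]$. Given $w\in W$ and a part $P$ of $\Psi^+$,
choose $g\in G$ with $Pg=Pw$. Then $wg^{-1}$ acts on the parts of $\Psi$ in $P$
as some element of $G$ does. So $w$ is locally in $G$, and hence in $W'$, at
$\Psi$. By $(*)$, $w\in W'$.\qed

\paragraph{Example} A regular abelian group $G$ satisfies the conditions of the
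theorem if and only if it has no subgroup $C_{p^2}\times C_{p^2}$ for any prime
$p$. Only the Loewy sublattice needs checking, and this can be done in each Sylow
subgroup. In $C_{p^2}\times C_{p^2}$, each of the $p+1$ subgroups of order $p$ is
the radical of a cyclic subgroup, so distributivity fails. In
$C_{p^k}\times C_p^{\,r}$, the radicals lie in the cyclic group of $p$th powers,
and the socles contain all elements of order $p$. So the radicals form a chain,
as do the socles; and two chains in a modular lattice generate a distributive
sublattice~\cite{birkhoff}.

Similarly, the Loewy sublattice of the regular group $Q_8$ is a chain, and the
theorem gives $Q_8\le C_2\wr(C_2\times C_2)$, with the same invariant partitions.

\paragraph{Example} None of the three conditions in (b) follows from the other
two. The action of $\mathrm{GL}(3,2)$ on flags fails only the first, and the
regular group $C_4\times C_4$ fails only the second. The group of maps
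$x\mapsto\pm x+a$ of $\mathrm{GF}(3)^2$ fails only the third: its lattice is a
single diamond, and the group is not regular.

\section{Miscellanea}
\label{s:misc}

\subsection{Groups of degree $pq$}

The ``if'' part of the next theorem was conjectured in \cite[Section 5.2]{abc}.

\begin{theorem}
Let $p>q$ be primes. Every transitive group of degree $pq$ has the OB property if
and only if $q\nmid p-1$.
\end{theorem}

\begin{proof}
If $q\mid p-1$, then the regular non-abelian group of order $pq$ is not OB, as
observed in~\cite{abc}.

Conversely, let $\Phi$ and $\Psi$ be invariant partitions of a transitive group
$G$ of degree $pq$ which do not commute. Their parts have prime sizes $a$ and
$b$, and $\Phi\wedge\Psi=E$. So each point is related by $\Phi\circ\Psi$ to
exactly $ab$ points, and likewise for $\Psi\circ\Phi$. We cannot have $ab=p^2$,
since $p^2>pq$; and $ab=pq$ would make both composites equal to $U$. Hence
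$a=b=q$, and each part of either partition meets exactly $q$ parts of the other.

Let $\bar G$ be the group induced on the $p$ parts of $\Phi$. By Burnside's
theorem \cite[Section 3.5]{dm}, it is either a subgroup of $\mathrm{AGL}(1,p)$ or
$2$-transitive. The stabiliser of a part of $\Psi$ has an orbit of length $q$ on
the parts of $\Phi$. So in the first case $q$ divides $p(p-1)$, and hence $p-1$.

In the second case, the number $\lambda$ of parts of $\Psi$ meeting two given
parts of $\Phi$ is constant. Fix a part $P$ of $\Phi$, and count the pairs
consisting of a part of $\Psi$ meeting $P$ and another part of $\Phi$ which it
meets. We obtain $\lambda(p-1)=q(q-1)$. Thus $0<\lambda<q$, and again
$q\mid p-1$.\qed
\end{proof}

\subsection{Some problems}

\qquad 1. Theorem~\ref{t:exact} shows that generalised wreath products of
primitive groups cannot capture every OB group on its own set. Is there a wider
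product construction which does? The groups $C_{p^2}\times C_{p^2}$ are the first
test.

\medskip

2. Classify the OB groups whose lattice of invariant partitions is a single
diamond. These are the sections responsible for failure of the third condition in
Theorem~\ref{t:exact}(b).

\medskip

3. When is the lattice of invariant partitions of a generalised wreath product
modular, if the factors are not assumed to have the OB property?

\begin{thebibliography}{99}

\bibitem{abc}
M. Anagnostopoulou-Merkouri, R. A. Bailey and P. J. Cameron,
Permutation groups, partition lattices and block structures, arXiv:2409.10461.

\bibitem{acs}
M. Anagnostopoulou-Merkouri, P. J. Cameron and E. Suleiman,
Pre-primitive permutation groups, arXiv:2302.13703.

\bibitem{bprs}
R. A. Bailey, C. E. Praeger, C. A. Rowley and T. P. Speed,
Generalized wreath products of permutation groups,
\textit{Proc. London Math. Soc.} (3) \textbf{47} (1983), 69--82.

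\bibitem{birkhoff}
G. Birkhoff, \textit{Lattice Theory}, 3rd edition, American Mathematical
Society, Providence, 1967.

\bibitem{dm}
J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Springer, New York,
1996.

\bibitem{herrmann}
C. Herrmann, $S$-verklebte Summen von Verb\"anden, \textit{Math. Z.}
\textbf{130} (1973), 255--274; English translation, arXiv:2409.10738.

\bibitem{holland}
W. C. Holland, The characterization of generalized wreath products,
\textit{J. Algebra} \textbf{13} (1969), 152--172.

\bibitem{kk}
M. Krasner and L. Kaloujnine, Produit complet des groupes de permutations et
probl\`eme d'extension de groupes II, \textit{Acta Sci. Math. (Szeged)}
\textbf{14} (1951), 39--66.

\bibitem{schmidt}
R. Schmidt, \textit{Subgroup Lattices of Groups}, de Gruyter, Berlin, 1994.

\end{thebibliography}

\end{document}
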